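\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\un}{{\bf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Scalar multi-D inviscid shock waves:\\ stability for a general flux, at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Serre proved that uniformly non-characteristic shocks of the multi-D Burgers equation are asymptotically stable in $L^1$. We prove this for a general flux, without genuine nonlinearity and for every integrable perturbation. If the perturbation is bounded and compactly supported, the convergence holds at the rate $1/t$, which is optimal in every dimension $d\ge2$. We also obtain a sharp integral test for fronts that become characteristic at infinity, and we determine all the stable planar shocks of an analytic flux.
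\end{abstract}

\paragraph{Notations.} We write $\|\cdot\|_p$ for the $L^p$-norm over the whole space, $B(x;r)$ for an open ball, and $B_r=B(0;r)$. A set $E$ has indicator $\un_E$ and measure $|E|$. Supports are essential supports. Given a cone $K$, a function $g$ is {\em $K$-decreasing} if $g(\cdot+h)\le g$ a.e.\ for every $h\in K$. The constant $c$ may change from line to line.

\section{Introduction}

This paper studies the large-time behaviour, near a shock wave, of the entropy solutions of
\begin{equation}\label{eq:scl}
\partial_tu+\dv f(u)=0,\qquad t>0,\ x\in\R^d,
\end{equation}
where $f:\R\to\R^d$ is at least $C^1$. Kru\v zkov's semigroup $S_t$ acts on $L^\infty(\R^d)$, see \cite{Kru}. It commutes with translations and propagates at finite speed, and $\int(S_ta-S_tb)^+dx$ does not increase with $t$. Thus $S_t$ preserves the order and contracts $L^1$-distances. It conserves the integral of an integrable difference, and it extends by continuity to $L^\infty+L^1$.

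Consider two states $u_+<u_-$. After passing to the frame that moves with the Rankine--Hugoniot velocity and making an affine change of the unknown, we may assume
$$u_+=0,\qquad u_-=1,\qquad f(0)=f(1)=0.$$
We keep this normalization throughout, and we suppose $f\not\equiv0$ on $[0,1]$. Write
$$f(s)=s(s-1)\,w(s),$$
so that $w$ is continuous, $w(0)=-f'(0)$ and $w(1)=f'(1)$. Let $C$ be the closed convex cone spanned by $w([0,1])$; it is denoted $A(u_-,u_+)^\circ$ in \cite{Ser}. For the multi-D Burgers equation, whose flux is $(s^2,\ldots,s^{d+1})$ before normalization, a linear change of coordinates gives
\begin{equation}\label{eq:Bur}
w(s)=(1,s,\ldots,s^{d-1}).
\end{equation}

A solution $U$ with values in $\{0,1\}$ is steady, and its entropy inequalities reduce to $w(k)\cdot\nabla U\le0$ for $0<k<1$. Following \cite{Ser}, we therefore call {\em shock} any non-constant $C$-decreasing function $U:\R^d\to\{0,1\}$. We put $D_-=\Supp U$ and $D_+=\Supp(1-U)$. The front $D_-\cap D_+$ need not be flat, and a perturbation modifies it permanently. This explains the following definition.

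\begin{defin}
A shock $U$ is {\em stable} if, for every $\phi\in L^1(\R^d)$, there is a shock $\hat U\in U+L^1(\R^d)$ such that $u(t):=S_t(U+\phi)$ satisfies $\|u(t)-\hat U\|_1\to0$ as $t\to+\infty$.
\end{defin}

The closest earlier work is Serre's paper \cite{Ser}. It deals with {\em uniformly non-characteristic} shocks: the front is a Lipschitz graph whose unit normals satisfy $\nu\cdot h\ge\mu|h|$ for all $h\in C$, with some $\mu>0$. The condition
\begin{quote}
{\bf (H)}\quad $f(s)\ne0$ for $0<s<1$, and $f'(0)\ne0$, $f'(1)\neq0$,
\end{quote}
is used there as a part of non-characteristicness. It says that $w$ does not vanish on $[0,1]$, and it holds as soon as the Oleinik and Lax inequalities are strict in one direction. Serre proves stability for the multi-D Burgers equation, by means of the dispersive estimate of \cite{SS}. For other fluxes he needs two more assumptions: that the flux be non-degenerate in the sense of kinetic averaging, and that $0\le U+\phi\le1$. He leaves open the rate of convergence.

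We remove both assumptions and find the rate. Our hypothesis on the front concerns only its position at large scales. For $h\in C$, let
$$\kappa(h)=\min\{\dist(h,D_-),\,\dist(-h,D_+)\}.$$

\begin{defin}\label{d:tr}
A shock is {\em transversal} if $\kappa(h)\to+\infty$ as $|h|\to\infty$ in $C$. It is {\em strongly transversal} if $\kappa(h)\ge\mu|h|-b$ on $C$, for some $\mu\in(0,1]$ and $b>0$.
\end{defin}

Uniformly non-characteristic shocks are strongly transversal. So are the shocks whose sets $D_\pm$ lie within a bounded distance of theirs, including staircases whose steps are all characteristic. Here is our main result.

\begin{thm}\label{th:main}
Let $f\in C^2$ satisfy {\bf (H)}, and let $U$ be a strongly transversal shock.
\begin{enumerate}
\item $U$ is stable.
\item If $|\phi|\le M\un_{B_R}$ with $R\ge b$, then $0\le u(t)\le1$ for $t\ge cR$, the limit $\hat U$ equals $U$ outside $B_{cR}$, and
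\begin{equation}\label{eq:rate}
\|u(t)-\hat U\|_1\le\frac{c\,R^{d+1}}{R+t}\,,\qquad t\ge0.
\end{equation}
The constant $c$ depends only on $f$, $\mu$ and $M$.
\end{enumerate}
\end{thm}

No regularity or smallness of $\phi$ is required. The estimate rests on an inequality of \L ojasiewicz type (Lemma \ref{l:Loj}): the square of the distance to the set of shocks is controlled by $\int u(1-u)\,dx$, and this quantity is comparable to the rate of decrease of a first moment of $u-U$. The rate cannot be improved, even for a fixed datum.

\begin{thm}\label{th:opt}
Let $d\ge2$, let $w$ be given by (\ref{eq:Bur}), and let $U=\un_{\{x_1<0\}}$. There is $c>0$ such that, for every $t\ge c$, some $\phi$ with $0\le\phi\le\un_{B_d}$ gives $\|u(t)-\hat U\|_1\ge1/(ct)$. Moreover, for every positive function $\omega$ tending to $0$ at infinity, there is a bounded, compactly supported $\phi$ for which
$$\limsup_{t\to+\infty}\frac t{\omega(t)}\,\|u(t)-\hat U\|_1=+\infty.$$
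\end{thm}

We next allow the front to become characteristic at infinity. The {\em overhead} $(u-1)^+$ travels with a velocity close to $f'(u_-)$, and it has to cross the front in order to be absorbed. The relevant quantities are
$$\rho_\pm(t)=\dist(tf'(u_\pm),D_\pm).$$

\begin{thm}\label{th:test}
\begin{enumerate}
\item Let $f\in C^3$ satisfy {\bf (H)}. A transversal shock is stable if, for both signs,
\begin{equation}\label{eq:W}
\int_1^\infty\rho_\pm(t)^2\,\frac{dt}{t^2}=+\infty.
\end{equation}
\item Let $d=2$. There is a smooth flux satisfying {\bf (H)} for which (\ref{eq:W}) is necessary for stability. For the Burgers flux, the condition $\int_1^\infty\rho_\pm(t)^2\,t^{-2}\log t\,dt=+\infty$ is necessary.
\end{enumerate}
\end{thm}

For example, write the two-dimensional Burgers equation with $w(s)=(1,1-s)$, and take $D_+=\{x_1\ge0,\ x_2\ge-x_1^\alpha\}$ with $0<\alpha<1$. This shock is transversal and non-characteristic at every point. Since $\rho_-(t)\asymp t^\alpha$ and $\rho_+(t)\asymp t$, it is stable if and only if $\alpha\ge\frac12$. Pointwise non-characteristicness is thus neither necessary nor sufficient.

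The last statement says exactly how far {\bf (H)} can be relaxed. It applies to every analytic flux, and for such a flux it classifies the stable planar shocks.

\begin{thm}\label{th:iff}
Let $f$ be smooth, with zeros of finite order at $u_\pm$.
\begin{enumerate}
\item A strongly transversal shock is stable if and only if $f$ does not vanish in $(0,1)$ and both orders are odd.
\item A stable planar shock is strongly transversal.
\end{enumerate}
\end{thm}

Decay towards a constant state is known under nonlinearity assumptions, see Silvestre \cite{Sil} and Panov \cite{Pan}; Golding \cite{Gol} treats perturbations of Lipschitz solutions. The uniform decay of \cite{Sil} could replace \cite{SS} in Serre's argument, at the price of a quantitative non-degeneracy condition. None of these results is used here. Rates of convergence to shocks are known in the presence of viscosity \cite{HZ,KO} or of a dissipative source \cite{DR}. We know of no earlier rate for the shocks of (\ref{eq:scl}) when $d\ge2$.

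\paragraph{Plan of the paper.} Section \ref{s:tr} treats data with values in $[0,1]$, and Section \ref{s:over} the overhead. The four theorems are proved in Sections \ref{s:rate} to \ref{s:iff}. Appendix \ref{ap} contains four auxiliary results, with their proofs and origins.

\paragraph{Remark.} We do not identify $\hat U$ in terms of $\phi$. Nor do we classify all the stable non-planar fronts; our sufficient conditions always include transversality.

\section{Transversal shock waves}\label{s:tr}

The change $(u,x)\mapsto(1-u,-x)$ replaces $f(s)$ by $f(1-s)$. It preserves $C$ and all our hypotheses, and it exchanges the end states. The words ``by symmetry'' refer to it.

Since $D_--C\subset D_-$, we have
\begin{equation}\label{eq:mono}
\dist(x+h,D_-)\ge\dist(x,D_-),\qquad h\in C.
\end{equation}
A uniformly non-characteristic $U$ is non-increasing in every direction of $B(h;\mu|h|)$, for $h\in C$. If $x_0$ lies on the front, then $U=0$ in $B(x_0+h;\mu|h|)$ and $U=1$ in $B(x_0-h;\mu|h|)$. Hence $\kappa(h)\ge\mu|h|-|x_0|$, as announced.

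In the rest of this section, $U$ is transversal. By (\ref{eq:mono}), the distance to $D_-$ is constant on any line contained in $C$, so there is no such line. We may thus fix $\lambda\in\R^d$ with
\begin{equation}\label{eq:lam}
\lambda\cdot h\ge|h|,\qquad h\in C.
\end{equation}
The sets $\{U=0\}$ and $\{U=1\}$ contain arbitrarily large balls, so $U+L^1$ contains no constant. The following barriers are essentially those of \cite{Ser}.

\begin{lemma}\label{l:bar}
For $R>0$, the functions
$$U^\sharp=\max\{U,\un_{B_R-C}\},\qquad U^\flat=\min\{U,1-\un_{B_R+C}\}$$
are shocks, and they equal $U$ outside some ball $B_L$. If $U$ is strongly transversal, one may take $L=R+(R+b)/\mu$.
\end{lemma}

\bepr
Both functions are $C$-decreasing. If $y-h\in D_+$ with $y\in B_R$ and $h\in C$, then $\kappa(h)<R$, which bounds $|h|$. The case of $U^\flat$ is symmetric.
\enpr

If $0\le a\le1$ and $a=U$ outside $B_R$, then $U^\flat\le a\le U^\sharp$. The next result therefore applies to all such data.

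\begin{prop}\label{p:conf}
Assume that $f$ does not vanish in $(0,1)$. Let $U^\flat\le U^\sharp$ be shocks equal to $U$ outside $B_L$, and let $U^\flat\le a\le U^\sharp$. Then $u(t)=S_ta$ converges in the $L^1$-distance to a shock $\hat U$ lying between $U^\flat$ and $U^\sharp$, and
\begin{equation}\label{eq:mom}
\int_t^\infty\!\!\int|f(u)|\,dx\,d\tau\le|\lambda|\,L\,\|u(t)-\hat U\|_1.
\end{equation}
\end{prop}

\bepr
We have $U^\flat\le u(t)\le U^\sharp$, so $u=U$ and $f(u)=0$ outside $B_L$. Test the equation against $\lambda\cdot x$. Since $-f(u)\in C$, we get for $t<t'$
\begin{equation}\label{eq:mom2}
\int_t^{t'}\!\!\int|f(u)|\le\int(\lambda\cdot x)(u(t)-u(t'))\,dx\le|\lambda|L\,\|u(t)-u(t')\|_1.
\end{equation}
In particular $f(u)$ is integrable over $\R_+\times\R^d$.

Let $\zeta\ge0$ be a test function equal to $1$ on $B_{L+1}$, and let $|h|\le1$. Apply Kru\v zkov's inequality to the pair $u$, $u(\cdot,\cdot+h)$. Both fluxes vanish where $\nabla\zeta\ne0$, whence
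$$\int\zeta\,|u(t,x+h)-u(t,x)|\,dx\le\int\zeta\,|a(x+h)-a(x)|\,dx.$$
The family $u(t)-U$ is thus relatively compact in $L^1$. Let $u(t_n)\to\hat U$ with $t_n\to\infty$. Then $u(t_n+\tau)\to S_\tau\hat U$ uniformly in $\tau\ge0$, and the integrability of $f(u)$ gives $f(S_\tau\hat U)\equiv0$. So $S_\tau\hat U$ is steady with values in $\{0,1\}$, that is, $\hat U$ is a shock. By contraction the whole trajectory converges to it. Let $t'\to\infty$ in (\ref{eq:mom2}).
\enpr

Let $\delta(a)$ denote the infimum of $\|a-V\|_1$ over the shocks $V\in U+L^1$. Shocks being steady, $\delta(S_ta)$ is non-increasing, and
\begin{equation}\label{eq:delta}
\|S_{t'}a-S_ta\|_1\le2\delta(S_ta),\qquad t'\ge t.
\end{equation}

\begin{lemma}\label{l:red}
Assume that $f$ does not vanish in $(0,1)$. If $(u(t)-1)^+$ and $u(t)^-$ tend to $0$ in $L^1$ for every bounded, compactly supported $\phi$, then $U$ is stable.
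\end{lemma}

\bepr
The function $\delta_\infty(a)=\lim_t\delta(S_ta)$ is $1$-Lipschitz on $U+L^1$ and constant along trajectories. Let $\phi$ be bounded and compactly supported. By Proposition \ref{p:conf}, $\delta_\infty$ vanishes at $\min\{1,u(t)^+\}$. Hence
$$\delta_\infty(U+\phi)\le\|(u(t)-1)^+\|_1+\|u(t)^-\|_1\longrightarrow0.$$
By density, $\delta_\infty\equiv0$. Every trajectory is then Cauchy by (\ref{eq:delta}), and its limit is a shock because the shocks form a closed subset of $U+L^1$.
\enpr

\section{Extinction of the overhead}\label{s:over}

In this section $u(t)=S_ta$, where $a\in L^\infty$ and $a\le1+M\un_{B_R}$. For $k>0$, let $K_{s,k}$ be the closed convex hull of
$$\left\{\frac{f(s+z)-f(s)}z\,;\ 0<z\le k\right\}.$$
It shrinks to $\{f'(s)\}$ as $k\to0$. Instead of a dispersive estimate, we use the fact that the set $\{u>s\}$ travels with the velocity $f'(s)$, however large $M$ is.

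\begin{lemma}\label{l:drift}
For $s\ge1$ and $k>0$,
\begin{equation}\label{eq:drift}
\Supp(u(t)-s)^+\subset\overline B_{R+2RM/k}+tK_{s,k}.
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] If $s>1$ and $f'(s)\ne f'(1)$, then $u(t)\le s$ for $t\ge c(f,s,M)R$.
\item[(b)] If $f\in C^2$ and $f''(1)\ne0$, then $\|(u(t)-1)^+\|_\infty=O(t^{-1/2})$.
\end{enumerate}
\end{lemma}

\bepr
Fix a unit vector $\xi$, and put $R_k=R+2RM/k$. Let $z_1,z_2$ solve the one-dimensional law with flux $\xi\cdot(f(s+z)-f(s))$ and data $M\un_{(-R,R)}$, $k\un_{(R,R_k)}$. These data have the same mass, and the second lies to the right of the first. Proposition \ref{p:prim} gives $\int_y^\infty z_1(t)\le\int_y^\infty z_2(t)$ for all $y$. Since $0\le z_2\le k$, Proposition \ref{p:supp} shows that $z_2(t)$ vanishes for $y>R_k+t\max\xi\cdot K_{s,k}$. The same is then true of $z_1(t)\ge0$. As $u\le s+z_1(t,\xi\cdot x)$, we obtain (\ref{eq:drift}) by intersecting over $\xi$.

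The support of $(u-s)^+$ is contained in that of $(u-1)^+$, so it is empty when the corresponding right-hand sides of (\ref{eq:drift}) are disjoint. For (a), choose $k$ with $K_{s,k}\cap K_{1,k}=\emptyset$. For (b), choose $k=t^{-1/2}$. For $1\le s\le2$ and $t\ge1$, the right-hand side lies in $B(tf'(s);c\sqrt t)$. The balls for the levels $1$ and $1+At^{-1/2}$ are disjoint if $A$, and then $t$, are large.
\enpr

\begin{prop}\label{p:ext}
Assume {\bf (H)}. Let $U$ be strongly transversal, and let $a=U+\phi$ with $|\phi|\le M\un_{B_R}$, $R\ge b$. Then $0\le u(t)\le1$ for $t\ge c(f,\mu,M)R$.
\end{prop}

\bepr
By the scaling $u(Rt,Rx)$ we may assume $R=b=1$, and by symmetry it suffices to prove $u\le1$. Put
$$\theta=\frac M{1+M}\,,\qquad\epsilon=\frac\mu4\,(1-\theta)\,|f'(1)|.$$
Let $s^*$ be the largest number in $(1,1+M]$ such that $|f'-f'(1)|\le\epsilon$ on $[1,s^*]$. Either $s^*=1+M$, or $f'(s^*)\ne f'(1)$. By the maximum principle or by Lemma \ref{l:drift}(a), we have $u\le s^*$ after a controlled time. We take this time as the new origin. Then $u(0)=U$ outside a ball $B_{R_0}$ of controlled radius.

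We apply Proposition \ref{p:supp} twice. The velocity $f(u)/(u-1)$ of $(u-1)^+$ lies in $\overline B(f'(1);\epsilon)$. The velocity $f(u)/u$ of $u^+$ lies in $-C$ where $u\le1$, and in $[0,\theta]f'(1)+\overline B_\epsilon$ where $u>1$. Since $f'(1)\in C$, it always belongs to the convex set $\theta f'(1)-C+\overline B_\epsilon$. A point $x$ of $\Supp(u(t)-1)^+\subset\Supp u(t)^+$ therefore satisfies
$$|x-tf'(1)|\le R_0+\epsilon t,\qquad|x-p-\theta tf'(1)+h|\le\epsilon t,$$
for some $h\in C$ and $p\in D_-\cup\overline B_{R_0}$.

Every point of $-C$ of norm larger than $1/\mu$ lies outside $D_+$, hence in $D_-$. So $\dist(p,D_-)\le R_0+1/\mu$. With (\ref{eq:mono}) we obtain
$$4\epsilon t-1\le\dist\big((1-\theta)tf'(1)+h,\,D_-\big)\le2R_0+\frac1\mu+2\epsilon t.$$
This bounds $t$.
\enpr

The next criterion is less quantitative. It serves in Sections \ref{s:test} and \ref{s:iff}.

\begin{lemma}\label{l:abs}
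Let $U$ be transversal and $a=U+\phi$ with $|\phi|\le M\un_{B_R}$. Suppose that
$$\liminf_{t\to+\infty}\int V\,(u(t)-1)^+dx=0$$
for every shock $V$ equal to $U$ outside a bounded set. Then $m(t):=\int(u(t)-1)^+dx$ tends to $0$.
\end{lemma}

\bepr
The function $m$ decreases to a limit $m_\infty$. Fix $T$. By Lemma \ref{l:bar}, there is a shock $V$ as above with $V=1$ on $\Supp(u(T)-U)$ and $V\ge U$. Then $(u(T)-V)^+=(u(T)-1)^+$, and for $t\ge T$,
$$m(t)+|\{u(t)>1,\ V=0\}|\le\int(u(t)-V)^+dx\le m(T).$$
It follows that $m(t)\le\int V(u(t)-1)^+dx+M(m(T)-m(t))$. Hence $m_\infty\le M(m(T)-m_\infty)$, and we let $T\to\infty$.
\enpr

\section{The rate of convergence: proof of Theorem \protect\ref{th:main}}\label{s:rate}

Part 1 follows from Proposition \ref{p:ext} and Lemma \ref{l:red}. For Part 2, we rescale so that $R=b=1$. Before the extinction time, the bound $\|u(t)-\hat U\|_1\le2\|\phi\|_1$ is enough. At that time, Lemma \ref{l:bar} places $u$ between two shocks that equal $U$ outside $B_L$, with $L=L(f,\mu,M)$. It remains to prove the following, where $d=1$ is allowed.

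\begin{prop}\label{p:rate}
In Proposition \ref{p:conf}, assume also that $f\in C^2$ satisfies {\bf (H)}. Then $\|u(t)-\hat U\|_1\le c/(1+t)$, where $c$ depends only on $f$ and $L$.
\end{prop}

All constants in this section depend only on $f$ and $L$. The function $w$ is now $C^1$, and $|f(u)|$ is comparable to
$$e:=u(1-u).$$

\begin{lemma}\label{l:Loj}
If moreover $C$ has a non-empty interior, then
$$\delta(u(1))^2\le c\int_0^1\!\!\int e\,dx\,dt.$$
\end{lemma}

Let us first deduce Proposition \ref{p:rate}. Suppose that $C$ has interior points, and put $\delta_n=\delta(u(n))$. We apply the lemma on the intervals $(j,j+1)$, $n\le j<2n$, and then use (\ref{eq:mom}) and (\ref{eq:delta}):
$$n\,\delta_{2n}^2\le c\int_n^\infty\!\!\int e\le c\,\delta_n.$$
The numbers $x_j=2^j\delta_{2^j}$ thus satisfy $x_{j+1}^2\le cx_j$, with $x_0\le|B_L|$. They are bounded, and (\ref{eq:delta}) gives the result.

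In general, let $X$ be the linear span of $C$. The flux $f(u)$ takes its values in $X$, so (\ref{eq:scl}) is solved separately on the affine spaces parallel to $X$. On almost every one of them, $U$ restricts to a transversal shock and the preceding case applies, with the same $f$ and $L$. So the $L^1$-distance between $u(t)$ and $u(t')$ on such a space is at most $c/(1+t)$ for $t'\ge t$. We integrate over the spaces that meet $B_L$, and let $t'\to\infty$.

\subsection{Proof of Lemma \protect\ref{l:Loj}}

Let $E=\int_0^1\int e$. Since $\delta(u(1))\le|B_L|$, it is enough to prove $\delta(u(1))\le c\ell$ whenever $0<\ell\le\frac12$ and $E\le\ell^2$. We set
$$I=(\tfrac13,\tfrac23),\qquad W=\max_{[0,1]}|w|,\qquad B=B_{L+2W},\qquad w_0=w(0).$$

\paragraph{Step 1. Entropy inequalities.} For $0<k<1$ and $u_k=\min\{u,k\}$, one has $\partial_tu_k+\dv f(u_k)\ge0$. Subtract $k$ times (\ref{eq:scl}) and divide by $k(1-k)$. This gives
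\begin{equation}\label{eq:ent}
m_k:=\partial_t\eta_k-\dv q_k\ge0,
\end{equation}
where
$$(\eta_k,q_k)=\begin{cases}
\left(\dfrac uk\,,\ \dfrac uk\,(1-u)w(u)\right)&\text{if }u\le k,\\[3mm]
\left(\dfrac{1-u}{1-k}\,,\ w(k)-\dfrac{e\,w(u)}{1-k}\right)&\text{if }u\ge k.
\end{cases}$$
For fixed $k$, the quantities $\eta_k$ and $q_k-uw(k)$ are Lipschitz functions of $u$ that vanish at $0$ and $1$. They are therefore $O(e)$, but the constant blows up as $k\to0$. The important point is that the singular part of $q_k$ has a fixed direction: for $0<k\le\frac12$,
\begin{equation}\label{eq:split}
q_k=u\,w(k)+\eta_k\,w_0+r_k,\qquad|r_k|\le c\,e,\qquad0\le\eta_k\le\frac{2e}k\,,
\end{equation}
with $c$ independent of $k$. Indeed, if $u\le k$, then
$$r_k=\frac uk\big((1-u)w(u)-w_0\big)-u\,w(k)=O(u),$$
and $u\le2e$. If $u\ge k$, then
$$r_k=(1-u)\Big(w(k)-\frac{w_0}{1-k}\Big)-\frac{e\,w(u)}{1-k}=O\big(k(1-u)+e\big)=O(e).$$

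\paragraph{Step 2. Regularization.} As $C$ has interior points, there are $k_1,\ldots,k_d\in(0,1)$ such that the $w(k_i)$ form a basis. The measures $m_{k_i}$ are non-negative, so testing (\ref{eq:ent}) bounds their mass on compact subsets of $(0,1)\times\R^d$. Let $\zeta$ be a test function on $(0,1)\times\R^d$, equal to $1$ on $I\times(B+B_1)$. We solve (\ref{eq:ent}), for $k=k_1,\dots,k_d$, with respect to $\nabla_xu$, and we use $\partial_tu=-\dv f(u)$. This yields
$$\nabla_{t,x}(\zeta u)=\dv_{t,x}P+m,$$
where $|P|\le c\,e\,\un_{\{0<t<1\}}$ and $m$ is a vector measure of total variation at most $c$.

For $u,u'\in[0,1]$, we have $u(1-u)+u'(1-u')\ge|u-u'|-|u-u'|^2$. Hence
$$|u-u'|\le2u(1-u)+2u'(1-u')+\un_{\{|u-u'|>1/2\}}.$$
Proposition \ref{p:All}, applied in $\R^{1+d}$, now gives
\begin{equation}\label{eq:trans}
\int_I\int_B|u(t,x+h)-u(t,x)|\,dx\,dt\le c(E+\ell)\le c\ell,\qquad|h|\le\ell.
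\end{equation}

Let $j_\ell$ be a standard even mollifier supported in $B_\ell$, and let $\vartheta\ge0$ be a fixed test function on $I$ with integral $1$. We write
$$\langle g\rangle=\int\vartheta(t)\,g(t)*j_\ell\,dt,\qquad v=\langle u\rangle.$$
By (\ref{eq:trans}), $\|\nabla v\|_{L^1(B)}\le c$, and there is $t_0\in I$ such that
$$\|u(t_0)-u(t_0)*j_\ell\|_{L^1(B)}+\|e(t_0)\|_1\le c\ell.$$
The equation gives $\|(u(t)-u(t_0))*j_\ell\|_1\le cE/\ell\le c\ell$ for $t\in I$. With $\chi=\un_{\{u(t_0)>1/2\}}$, we conclude that
\begin{equation}\label{eq:vchi}
\|u(t_0)-\chi\|_{L^1(B)}+\|v-\chi\|_{L^1(B)}\le c\ell.
\end{equation}

\paragraph{Step 3. Approximate monotonicity.} For a large enough constant $c$, define
$$\Phi(x)=\frac c{\ell^{d+1}}\int_0^1\!\!\int_{B(x;\ell)}e\,dy\,dt+c\,\ell\,|\nabla v(x)|.$$
This function is continuous, and $\|\Phi\|_{L^1(B)}\le c\ell$. For $0\le k\le\frac12$, let $G_k=\langle\eta_{\max\{k,\ell\}}\rangle$. We claim that
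\begin{equation}\label{eq:appr}
w(k)\cdot\nabla v+w_0\cdot\nabla G_k\le\Phi,\qquad0\le G_k\le\Phi.
\end{equation}
For $k\ge\ell$, apply $\langle\cdot\rangle$ to (\ref{eq:ent}). By (\ref{eq:split}), the quantities $\langle\eta_k\rangle$, $\langle\partial_t\eta_k\rangle$ and $\langle\dv r_k\rangle$ are all controlled by the first term of $\Phi$. For $k<\ell$, use the inequality at the level $\ell$ together with $|w(k)-w(\ell)|\le c\ell$; the error is controlled by the second term.

\paragraph{Step 4. Half of the cone.} Let $C_0$ and $C_1$ be the convex cones spanned by $w([0,\frac12])$ and $w([\frac12,1])$. By (\ref{eq:lam}) and {\bf (H)}, $\lambda\cdot w$ has a positive lower bound on $[0,1]$. So these cones are closed, $C=C_0+C_1$, and each $h\in C_0$ is a combination $\sum\alpha_iw(s_i)$ with $s_i\in[0,\frac12]$, $\alpha_i\ge0$ and $\sum\alpha_i\le c|h|$.

We first take $k=0$ in (\ref{eq:appr}), and apply Proposition \ref{p:Poin} to $v+G_0$ and the cone $\R_+w_0$. We obtain a continuous function $g_1$, non-increasing in the direction $w_0$, with $\|v-g_1\|_{L^1(B)}\le c\ell$. Let $\chi_0=\un_{\{g_1>1/2\}}$. Since $|\chi-\chi_0|\le2|\chi-g_1|$, the estimate (\ref{eq:vchi}) remains true with $\chi_0$ in place of $\chi$.

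We now average along $w_0$, writing $g^*(x)=\int_0^1g(x+rw_0)\,dr$. This removes the derivative of $G_k$ from (\ref{eq:appr}):
$$w(k)\cdot\nabla v^*(x)\le\Phi^*(x)+G_k(x)-G_k(x+w_0)\le\Phi^*(x)+\Phi(x).$$
Hence $h\cdot\nabla v^*\le c|h|(\Phi^*+\Phi)$ for all $h\in C_0$. Proposition \ref{p:Poin} provides a $C_0$-decreasing function $g_2$ at distance at most $c\ell$ from $v^*$ in $L^1(B_{L+W})$. Therefore
$$\int_0^1\big\|\un_{\{\chi_0^*>\tau\}}-\un_{\{g_2>\tau\}}\big\|_{L^1(B_{L+W})}d\tau\le\|\chi_0^*-g_2\|_{L^1(B_{L+W})}\le c\ell.$$
The averaging has lost no information. Indeed $\chi_0$ is two-valued and monotone along $w_0$, so that $\un_{\{\chi_0^*>\tau\}}=\chi_0(\cdot+\tau w_0)$ for $0<\tau<1$. Choosing a good $\tau$ and translating back, we find a $C_0$-decreasing function $V'$ with values in $\{0,1\}$ such that $\|u(t_0)-V'\|_{L^1(B_L)}\le c\ell$. The function $V_0=\max\{U^\flat,\min\{V',U^\sharp\}\}$ is still two-valued and $C_0$-decreasing. It equals $U$ outside $B_L$, and
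$$\|u(t_0)-V_0\|_1\le c\ell.$$
The choice of $t_0$ is invariant under the symmetry. So there is also a $C_1$-decreasing function $V_1$ with the same properties.

\paragraph{Step 5. The whole cone.} We use an auxiliary conservation law in the way that sorting is used in monotonicity testing (see \cite{FP}). Let $S^0_t$ be the semigroup of the flux $s(s-1)w(s/2)$. Its cone is $C_0$, and $U$ is a transversal shock for it. By Proposition \ref{p:conf}, $S^0_tV_1$ converges to a $C_0$-decreasing function $V\in U+L^1$ with values in $\{0,1\}$. Since $S_t^0$ preserves the order and commutes with translations, $V$ is also $C_1$-decreasing. Thus $V$ is a shock for $f$. Finally $S^0_tV_0=V_0$, so that $\|V-V_0\|_1\le\|V_1-V_0\|_1\le c\ell$. We conclude that $\delta(u(1))\le\delta(u(t_0))\le c\ell$.
\enpr

\section{Proof of Theorem \protect\ref{th:opt}}

Write $x=(x_1,x')$, and let
$$Q=\{x_1+|x'|/d<1\},\qquad T=Q\cap\{x_1>0\}\subset B_d.$$
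By (\ref{eq:Bur}), $\un_Q$ is a shock. For $0<\epsilon<1$, let $\phi_\epsilon$ be the indicator of $T\cap\{x_2<\epsilon x_1\}$. Put $a=U+\phi_\epsilon$ and $u(t)=S_ta$. By comparison, $U\le u\le U+\un_T$.

{\em The datum is at distance $\epsilon$ from the shocks.} Let
$$P=\{0<x_1<\tfrac18,\quad\tfrac\epsilon8<x_2<\tfrac\epsilon4,\quad|(x_3,\ldots,x_d)|<\tfrac14\}.$$
The sets $P$ and $P+\frac14w(0)$ are disjoint subsets of $T$. We have $a=0$ on the first and $a=1$ on the second. Any shock $V$ is non-increasing in the direction $w(0)$, and so $\|a-V\|_{L^1(T)}\ge|P|=c_0\epsilon$.

{\em It evolves at speed $\epsilon^2$.} The function $1-u$ is transported with the velocity $uw(u)$. Since $u^2-\epsilon u\ge-\epsilon^2/4$, this velocity belongs to the convex set $\{h\in C\,;\,h_2-\epsilon h_1\ge-\epsilon^2/4\}$. By Proposition \ref{p:supp}, $u(t)=1$ in $Q\cap\{x_2<\epsilon x_1-\epsilon^2t/4\}$. Conservation of mass then gives
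$$\|u(t)-a\|_1=2\int(a-u(t))^+dx\le c_1\epsilon^2t.$$

Given a large $t$, we choose $\epsilon=\epsilon(t):=c_0/(2c_1t)$. For every shock $V$,
\begin{equation}\label{eq:low}
\|u(t)-V\|_{L^1(T)}\ge\frac{c_2}t\,,\qquad c_2=\frac{c_0^2}{4c_1}\,.
\end{equation}
This is the first assertion.

For the second, let $r_n=2^{-n}$ and $p_n=(0,4dr_n,0,\ldots,0)$. The sets $p_n+r_n\overline T$ are disjoint, and their union is bounded. Choose $t_n\ge n$ so large that $\epsilon_n:=\epsilon(t_n/r_n)<1$ and $\omega(t_n)\le r_n^{d+1}/n$. Define
$$\phi(x)=\sum_n\phi_{\epsilon_n}\Big(\frac{x-p_n}{r_n}\Big).$$
The disturbance created by the $n$-th term stays in $p_n+r_n\overline T$. Entropy inequalities being local, finitely many of these disturbances evolve independently. By contraction, so do all of them. After rescaling, (\ref{eq:low}) gives
$$\|u(t_n)-\hat U\|_1\ge\frac{c_2r_n^{d+1}}{t_n}\ge c_2\,n\,\frac{\omega(t_n)}{t_n}\,.$$
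\enpr

\section{The integral test: proof of Theorem \protect\ref{th:test}}\label{s:test}

We write $\rho=\rho_-$. This function is Lipschitz, and non-decreasing by (\ref{eq:mono}).

\subsection{Sufficiency}

Let $|\phi|\le M\un_{B_R}$ and $z=(u-1)^+$. By Lemma \ref{l:red} and symmetry, it is enough to show that $\|z(t)\|_1\to0$. Put $\gamma=f''(1)$. Taylor's formula and (\ref{eq:drift}), with $k=t^{-1/3}$, give
\begin{equation}\label{eq:tube}
\Supp z(t)\subset tf'(1)+\R_+\gamma+B_{c_0t^{1/3}},\qquad t\ge1.
\end{equation}

By (\ref{eq:W}), $\rho$ is unbounded. For large $j$, let $\tau_j$ be the first time at which $\rho=2^j$. Then $\tau_j\ge2^j/c$, and (\ref{eq:W}) implies $\sum4^j/\tau_j=\infty$. The terms with $2^j\le8c_0\tau_j^{1/3}$ are $O(2^{-j})$, and we discard them. Call the remaining times $t_1<t_2<\cdots$, and set $y_n=\rho(t_n)/2$. Then
\begin{equation}\label{eq:seq}
y_{n+1}\ge2y_n,\qquad y_n\ge4c_0t_n^{1/3},\qquad\sum\frac{y_n^2}{t_n}=\infty,\qquad\sum t_n^{-1/2}<\infty.
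\end{equation}

If $\gamma=0$, the distance from $\Supp z(t_n)$ to $D_-$ is at least $y_n\to\infty$, and Lemma \ref{l:abs} concludes.

If $\gamma\neq0$, let $\xi=\gamma/|\gamma|$ and $y=\xi\cdot(x-tf'(1))$. By (\ref{eq:tube}), a point of $\Supp z(t_n)$ with $y\le y_n$ lies within $\frac32y_n$ of $t_nf'(1)$, hence outside $D_-$. The set $\{u(t)>1,\,U=0\}$ has measure at most $\|u(t)-U\|_1\le\|\phi\|_1$. Lemma \ref{l:drift}(b) therefore gives
\begin{equation}\label{eq:tail}
\int_{\{y\le y_n\}}z(t_n)\,dx\le c\,t_n^{-1/2}.
\end{equation}

Let $g(s)=\xi\cdot(f(1+s)-sf'(1))$, and choose $\beta>0$ such that $g(s)\le\beta s^2$ on $[0,M]$. We define $Z(t,y)$ by solving $\partial_tZ+\partial_yg(Z)=0$ from the datum $M\un_{(-R,R)}$, and by multiplying the solution by $\un_{\{y>y_n\}}$ at each time $t_n$. Let $y_0>0$ bound the support of the uncut solution at the time $t_0=1$. Given $\epsilon>0$, we drop finitely many $t_n$ beforehand, so that $t_1>1$, $y_1\ge2y_0$ and $\sum_{n\ge1}t_n^{-1/2}\le\epsilon$.

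Between the cuts, $1+Z$ is a planar solution of (\ref{eq:scl}). So $\int(u-1-Z)^+dx$, which vanishes initially, increases only at the times $t_n$, and by no more than (\ref{eq:tail}). It is thus always at most $c\epsilon$. It remains to show that $Z$ vanishes in finite time.

Define $m_0=2RM$ and $m_n=\big(m_{n-1}-(y_n-y_{n-1})^2/(4\beta t_n)\big)^+$. We claim that, for $t_n<t<t_{n+1}$,
\begin{equation}\label{eq:N}
\int_y^\infty Z(t,y')\,dy'\le\Big(m_n-\frac{((y-y_n)^+)^2}{4\beta t}\Big)^+.
\end{equation}
The right-hand side is the corresponding integral for a triangular wave of the flux $\beta s^2$. By Proposition \ref{p:prim}, it suffices to check (\ref{eq:N}) at $t=t_n$, after the cut. This is clear for $n=0$. For $n\ge1$ and $y\ge y_n$, it follows by induction from
$$(y-y_{n-1})^2\ge(y-y_n)^2+(y_n-y_{n-1})^2.$$
For $y\le y_n$, both sides are constant. This proves the claim. Since $y_n-y_{n-1}\ge y_n/2$, (\ref{eq:seq}) shows that $m_n=0$ for large $n$.
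\enpr

\subsection{Necessity}

We consider two fluxes with $f_1(s)=s(s-1)$. For the first, $f_2$ is smooth, negative in $(0,1)$, invariant under $s\mapsto1-s$, and equal to $-(s-1)^2$ for $s\ge\frac34$; we set $\Lambda(t)=1$. The second is the Burgers flux, written with $f_2(s)=-s(s-1)^2$; we set $\Lambda(t)=\log t$. In both cases {\bf (H)} holds, $f'(1)=(1,0)$, and $C=\{0\le h_2\le\sigma h_1\}$ for some $\sigma>0$. Up to a linear change of coordinates, both fluxes are invariant under the symmetry. It is thus enough to show that $U$ is unstable when
\begin{equation}\label{eq:conv}
\int_1^\infty\rho(t)^2\Lambda(t)\,\frac{dt}{t^2}<\infty.
\end{equation}

Let $y=-x_2$ and $z(t)=S_t(1+\un_{(0,1)\times(-1,0)})-1$. The flux of $z$ is $(z+z^2,-g(z))$, where $g(z)=z^2$ or $z^2+z^3$. Comparison with a planar rarefaction wave gives $z\le y^+/(2t)$. The two components of the velocity $f(1+z)/z$ add up to $1$ or to $1-z^2$, and $z^2\le c/t$ by Lemma \ref{l:drift}(b). Applying Proposition \ref{p:supp} on dyadic time intervals, we see that for $t\ge2$ the support of $z(t)$ lies in $B_{4t}\cap\{|x_1+x_2-t|\le c\Lambda(t)\}$. Hence
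\begin{equation}\label{eq:loss}
\int_{\{y\le Y\}}z(t)\,dx\le c\,\Lambda(t)\,\frac{Y^2}t\,,\qquad Y>0,\ t\ge2.
\end{equation}

Let $A=8+16/\sigma$ and $y_n=1+\rho(A2^n)$. Choose $p_n\in D_-$ at distance $\rho(A2^n)$ from $(A2^n,0)$. We have $U=1$ a.e.\ in the interior of $p_n-C$. Since $\rho(t)=o(t)$ by (\ref{eq:conv}), this interior contains $B_{2^{n+3}}\cap\{y>y_n-1\}$ for large $n$.

Fix a large $N$. We define $\underline z$ as we defined $z$, except that we multiply it by $\un_{\{y>y_n\}}$ at each time $2^n$, $n\ge N$. Then $0\le\underline z\le z$. By (\ref{eq:loss}), the total mass removed is at most $c\sum_{n\ge N}2^{-n}\Lambda(2^n)y_n^2$. By (\ref{eq:conv}), this is less than $\frac12$ if $N$ is large enough.

For $2^n<t<2^{n+1}$, the support of $\underline z$ stays in $B_{2^{n+3}}\cap\{y\ge y_n\}$, because $g\ge0$. Thus $U=1$ near this support, and $U+\underline z$ solves (\ref{eq:scl}) between the cuts. Let $\phi$ be the value of $\underline z$ just after the first cut. By comparison, $S_t(U+\phi)\ge U+\underline z(2^N+t)$. The overhead keeps a mass of at least $\frac12$ for all times, so $U$ is not stable.
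\enpr

\section{Proof of Theorem \protect\ref{th:iff}}\label{s:iff}

Let $U$ be strongly transversal. If $f(s_0)=0$ with $0<s_0<1$, take $U^\sharp\neq U$ from Lemma \ref{l:bar} and put $a=(1-s_0)U+s_0U^\sharp$. Then $f(a)\equiv0$, and for $0<k<1$ the function $\un_{\{a>k\}}$ is a shock. So $a$ is a steady entropy solution in $U+L^1$ that is not a shock, and $U$ is unstable.

Assume now that $f$ does not vanish in $(0,1)$. Write $f(1+z)=z^p(\gamma+o(1))$ with $\gamma\ne0$. Since $-f(1-z)\in C$ for small $z>0$, we have $(-1)^{p+1}\gamma\in C$. Fix $k>0$ so small that $K_{1,k}$ is contained in the closed convex cone
$$\Gamma=\{\tau\gamma+r\,;\ \tau\ge0,\ |r|\le\tfrac12\mu\tau|\gamma|\}.$$

{\em Suppose that $p$ is odd}, and let $\phi$ be bounded and compactly supported. Since $\gamma\in C$, a point $\tau\gamma+r$ of $\Gamma$ is at distance at least $\frac12\mu\tau|\gamma|-b$ from $D_-$. Let $V$ be as in Lemma \ref{l:abs}. By (\ref{eq:drift}), $V(u(t)-1)^+$ is supported in a bounded set independent of $t$. If $p=1$, then $0\notin K_{1,k}$ for small $k$, and (\ref{eq:drift}) shows that the overhead eventually leaves this set. If $p\ge3$, then $f'(s)\ne0=f'(1)$ for all $s>1$ close to $1$, and the overhead tends to $0$ uniformly by Lemma \ref{l:drift}(a). In both cases Lemma \ref{l:abs} applies. If both orders are odd, symmetry and Lemma \ref{l:red} show that $U$ is stable.

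{\em Suppose that $p$ is even.} Then $-\gamma\in C$, so for $\tau_0$ large the set $\overline B(\tau_0\gamma;1)+\Gamma$ is at distance at least $1$ from $D_+$. Let $\phi=k\un_{B(\tau_0\gamma;1)}$. By Proposition \ref{p:supp}, $z(t)=S_t(1+\phi)-1$ is supported in that set. Hence $S_t(U+\phi)=U+z(t)$. The overhead has a constant positive mass, and $U$ is unstable. The state $u_+$ is treated by symmetry. This proves Part 1.

For Part 2, let $U=\un_{\{\nu\cdot x<0\}}$ be a shock, so that $\nu\cdot h\ge0$ on $C$. If $\nu\cdot h>0$ on $C\setminus\{0\}$, then $U$ is strongly transversal. Otherwise $U$ is invariant in some direction $h\in C\setminus\{0\}$. For any shock $V\in U+L^1$, the difference $V-U$ is then integrable and monotone along the lines of direction $h$, hence zero. By conservation of mass, no solution with $\int\phi\ne0$ converges to a shock.
\enpr

\appendix

\section{Auxiliary statements}\label{ap}

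The first two statements are classical; the first is a variant of Proposition A.1 in \cite{Ser}. The entropy inequalities allow us to apply it to $z=(u-s)^\pm$, with the velocity $(f(u)-f(s))/(u-s)$.

\begin{prop}\label{p:supp}
Let $z\in C([0,\infty);L^1_{\rm loc})$ be bounded and non-negative, with $\partial_tz+\dv(z\,\mathbf v)\le0$. If $\mathbf v$ takes its values in a compact convex set $K$ wherever $z>0$, then $\Supp z(T)\subset\Supp z(0)+TK$.
\end{prop}

\bepr
Let $x_0\notin\Supp z(0)+TK$. The Lipschitz function
$$\psi(t,x)=\big(\epsilon-\dist(x,\,x_0-(T-t)K)\big)^+$$
is non-increasing in every direction $(1,h)$ with $h\in K$. So $\int z\psi\,dx$ is non-increasing on $[0,T]$. It vanishes at $t=0$ if $\epsilon$ is small.
\enpr

\begin{prop}\label{p:prim}
Let $z_1,z_2\ge0$ be bounded integrable entropy solutions of $\partial_tz_i+\partial_yg_i(z_i)=0$ on the line, where $g_i\in C^1$, $g_i(0)=0$, and $g_1\le g_2$ on $[0,\|z_1\|_\infty]$. If $Y(t,y)=\int_y^\infty(z_1-z_2)\,dy'$ is non-positive at $t=0$, it remains so.
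\end{prop}

\bepr
For the viscous approximations, $Y$ is bounded and
$$\partial_tY-\epsilon\,\partial_y^2Y=g_1(z_1)-g_2(z_2)\le g_2(z_1)-g_2(z_2)=-\beta\,\partial_yY$$
with a bounded coefficient $\beta$. Apply the maximum principle and let $\epsilon\to0$.
\enpr

The next estimate is a quantitative form of the argument behind Allard's strong constancy lemma \cite{All}.

\begin{prop}\label{p:All}
Let $z\in L^1(\R^n)$ satisfy $\nabla z=\dv P+m$, where $P\in L^1\cap L^\infty$ is a matrix field and $m$ is a vector measure of total variation $\|m\|$. Then
$$|\{|z(\cdot+h)-z|>\tfrac12\}|\le c_n\big(\|P\|_1+|h|\,\|m\|\big).$$
\end{prop}

\bepr
Let $r=|h|$ and $J=(1-r^2\Delta)^{-1}$. The kernel of $J$ has $L^1$-norm $1$, and its gradient has $L^1$-norm $c/r$. We decompose
$$z=Jz-r^2J\dv m-r^2J\dv\dv P.$$
Since $\|\nabla Jz\|_1\le\|m\|+c\|P\|_1/r$, the increment of the first term has $L^1$-norm at most $r\|m\|+c\|P\|_1$. The second term has $L^1$-norm at most $cr\|m\|$. For the third, we have $r^2J\partial_i\partial_j=\mathcal R_i\mathcal R_j(1-J)$, and the second-order Riesz transforms $\mathcal R_i\mathcal R_j$ are of weak type $(1,1)$, see \cite[Ch.~II--III]{Ste}. Chebyshev's inequality concludes.
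\enpr

The last statement is a directed Poincar\'e inequality. For the positive orthant, such inequalities are due to Ferreira Pinto \cite{FP}; we need an arbitrary cone. Transport proofs of ordinary Poincar\'e inequalities appear in \cite{BS}, and the density bound below follows Santambrogio \cite{San1}.

We use the following facts about optimal transport between measures of equal mass on a closed ball, see \cite[Ch.~1]{San2}. For a continuous cost, Kantorovich duality holds, optimal plans have cyclically monotone supports, and weak limits of optimal plans are optimal. If the cost is a strictly convex function of $y-x$ and one marginal is absolutely continuous, the optimal plan is unique.

\begin{prop}\label{p:Poin}
Let $K\subset\R^d$ be a closed convex cone and $\Omega$ a closed ball of diameter $D$. Let $v\in C^1(\Omega)$ and a continuous $\Phi\ge0$ satisfy $h\cdot\nabla v\le|h|\Phi$ in $\Omega$, for all $h\in K$. Then there is a Lipschitz $K$-decreasing function $g$ on $\R^d$ such that
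$$\|v-g\|_{L^1(\Omega)}\le2^dD\int_\Omega\Phi\,dx.$$
\end{prop}

\bepr
The function $N(h)=\|\nabla v\|_{L^\infty(\Omega)}\dist(h,K)$ is convex and subadditive. Projecting $h$ onto $K$, we find
\begin{equation}\label{eq:Nh}
h\cdot\nabla v\le|h|\Phi+N(h),\qquad h\in\R^d.
\end{equation}
Let $\mathcal L$ be the convex set of functions on $\R^d$ such that $g(y)-g(x)\le N(y-x)$ for all $x,y$. They are $K$-decreasing and uniformly Lipschitz, so the distance $r$ from $v$ to $\mathcal L$ in $L^1(\Omega)$ is attained. Suppose $r>0$. By the Hahn--Banach theorem, there is $\sigma\in L^\infty(\Omega)$ with $|\sigma|\le1$ and $\int\sigma(v-g)\ge r$ for all $g\in\mathcal L$. Since $\mathcal L$ contains the constants, $\int\sigma=0$. As $N$ is subadditive, Kantorovich duality shows that $\mathcal T:=\sup_{\mathcal L}\int\sigma g$ is the least value of $\int N(y-x)\,d\pi$ over the plans $\pi$ from $\sigma^-dx$ to $\sigma^+dy$.

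Let $\pi$ be the optimal plan for the strictly convex cost $N(y-x)+\epsilon|y-x|^2$. Then $\int N\,d\pi\le\mathcal T+\epsilon D^2|\Omega|$. For $0<\tau<1$, let $\pi_\tau$ be the image of $\pi$ under $(x,y)\mapsto(1-\tau)x+\tau y$. Integrating (\ref{eq:Nh}) along segments, we obtain
$$r\le\int(v(y)-v(x))\,d\pi-\mathcal T\le D\int_0^1\!\!\int\Phi\,d\pi_\tau\,d\tau+\epsilon D^2|\Omega|.$$
Since $\epsilon$ is arbitrary, it remains to show that $\pi_\tau\le2^d\,dx$.

On the support of any optimal plan for this cost, the map $(x,y)\mapsto(1-\tau)x+\tau y$ is injective. Indeed, suppose that two pairs with displacements $h\neq h'$ have the same image. Exchanging their targets produces the displacements $\tau h+(1-\tau)h'$ and $(1-\tau)h+\tau h'$, whose total cost is strictly smaller. This contradicts cyclical monotonicity.

Now replace $\sigma^+dy$ by a measure carried by finitely many points $y_i$. The part of $\sigma^-dx$ sent to $y_i$ undergoes a homothety of ratio $1-\tau$, and the images of these parts are disjoint. So the interpolated measure is at most $(1-\tau)^{-d}dx$. When the atomic measures tend weakly to $\sigma^+dy$, the optimal plans tend to $\pi$, by uniqueness. Hence $\pi_\tau\le(1-\tau)^{-d}dx$. Exchanging the two marginals gives $\pi_\tau\le\tau^{-d}dx$, and one of these bounds is at most $2^d\,dx$.
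\enpr

\end{document}
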